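\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}

\title{A Miyaoka--Yau inequality for foliations by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Chern class inequality for irreducible foliations by curves with nef canonical divisor on projective manifolds, with no assumption on their singularities. When the canonical divisor is ample, equality holds exactly for Legendrian foliations on contact threefolds.

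As applications, we characterise the foliation by complex geodesics of a two-dimensional ball quotient by a single Chern number, and we bound the singular curve of a foliation on $\bb P^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a variety has been brought to a minimal model, its Chern numbers are subject to the Miyaoka--Yau inequality, and the extremal canonically polarised manifolds are ball quotients \cite{Yau77}. Minimal models of foliations are available on surfaces \cite{McQ08,Bru15} and on threefolds, both in co-rank one \cite{CS21} and in rank one \cite{CS20}; see \cite{CS26} for a survey. It is natural to ask which inequalities the Chern numbers of a foliation with nef canonical divisor satisfy, and which foliations are extremal.

On a threefold, a foliation by curves may be tangent to a co-rank one foliation, to which the methods of \cite{CS21} apply. In this paper we study the remaining ones. For them we find a sharp inequality and a uniformisation theorem.

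These results are more modest in scope than those of \cite{CS21}. They do not settle the termination of flips or the classification of foliations which are not of general type. They concern smooth ambient varieties only, and in dimension at least four we show that our inequality is strict but do not find the optimal constant.

\subsection{Statement of main results}

A foliation $\cF$ on $X$ is called \emph{irreducible} if there is no saturated subsheaf $\cF\subsetneq\cD\subsetneq T_X$ with $[\cF,\cD]\subset\cD$. For a foliation by curves on a threefold, this says that $\cF$ is not contained in a co-rank one foliation. We write $Z_\cF$ for the effective cycle given by the codimension two part of the singular scheme of a foliation by curves $\cF$, and we set
\[
\lambda_n=n+\frac{n(n-1)^2(n-2)}{12}.
\]

\begin{theorem}[= Theorem \ref{t_ineq} + Theorem \ref{t_equality}]\label{T_main}
Let $\cF$ be an irreducible foliation by curves on a projective manifold $X$ of dimension $n\ge3$. Assume that $K_\cF$ is nef.

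Then
\begin{multline}\label{e_main}
\big(2(n-1)c_2(X)-(n-2)K_X^2-2K_X\cdot K_\cF+\lambda_nK_\cF^2\big)\cdot K_\cF^{n-2}\\
\ge 2(n-1)\,Z_\cF\cdot K_\cF^{n-2}.
\end{multline}
If $K_\cF$ is ample, then equality holds if and only if $n=3$ and $\cF$ is tangent to a holomorphic contact structure on $X$.
\end{theorem}

The foliation by complex geodesics on the projectivised tangent bundle of a two-dimensional ball quotient is recalled in Example \ref{ex_ball}. It plays the role which ball quotients play for varieties:

\begin{theorem}[= Theorem \ref{t_ball}]\label{T_ball}
Let $\cF$ be a foliation by curves on a smooth projective threefold $X$. Assume that $K_\cF$ is ample and that $\cF$ is not contained in a co-rank one foliation.

Then
\begin{equation}\label{e_three}
\big(4c_2(X)-K_X^2-2K_X\cdot K_\cF+4K_\cF^2\big)\cdot K_\cF\ge0.
\end{equation}
Equality holds if and only if $X\cong\bb P(T_S)$, where $S$ is a smooth compact quotient of the ball $\bb B^2$, and $\cF$ is the foliation by complex geodesics.
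\end{theorem}

Note that the smoothness of $\cF$ and the existence of a $\bb P^1$-bundle structure on $X$ are part of the conclusion.

\subsection{Application to smooth foliations and to $\bb P^3$}

The following are proved in Section \ref{s_applications}.

\begin{corollary}\label{C_smooth}
Let $\cF$ be a smooth irreducible foliation by curves on a smooth projective threefold $X$, with $K_\cF$ nef.

Then
\[
96\,\chi(\cO_X)\le 6\,K_X\cdot K_\cF^2-5\,K_X^2\cdot K_\cF.
\]
If $K_\cF$ is ample, then equality holds exactly for the geodesic foliations of Theorem \ref{T_ball}.
\end{corollary}

\begin{corollary}\label{C_P3}
Let $\cF$ be a foliation by curves of degree $d\ge2$ on $\bb P^3$ which is not contained in a co-rank one foliation.

Then $\deg Z_\cF\le d^2+1$, with equality if and only if $\cF$ is tangent to a contact structure.
\end{corollary}

\subsection{Sketch of the Proof}

The normal sheaf $\cN$ of $\cF$ carries the Bott connection. Irreducibility forces consecutive slopes of its Harder--Narasimhan filtration to differ by at most the degree of $K_\cF$. Bogomolov's inequality and the Hodge index theorem then bound the discriminant of $\cN$ from below. This step is not new in spirit: it is the method of Langer \cite{Lan04,Lan14} for unstable sheaves and for modules over Lie algebroids, applied to the Bott connection. Our contribution is the analysis of equality.

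If equality holds, then $T_X$ has a full flag, away from a subset of codimension two, in which each step is obtained from the previous one by taking brackets with $\cF$. In dimension three the middle term is a contact structure. In higher dimension we use Demailly's integrability theorem \cite{Dem02} to show that certain other brackets vanish. This produces a second foliation by curves whose canonical divisor is too negative to exist.

For Theorem \ref{T_ball}, the classification of contact threefolds reduces us to $\bb P(T_S)$. A Chern class computation shows that $\cF$ comes from a holomorphic projective connection. From there we are in the situation of Kobayashi and Ochiai \cite{KO80}, and we identify the connection by an ergodicity argument in the style of Mok \cite{Mok89}.

Foliations whose normal bundle has a projectively flat structure are studied by Druel \cite{Dru26}. The extremal foliations found here are of a different kind, since their normal sheaf is unstable.

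\section{Preliminary results}

We work over $\bb C$, and $X$ is a connected projective manifold of dimension $n$. We use additive notation for line bundles. An open subset is {\bf big} if its complement has codimension at least two.

\subsection{Basic definitions}

A {\bf foliation} is a saturated subsheaf $\cF\subset T_X$ closed under Lie bracket. Its canonical divisor is given by $\cO_X(-K_\cF)=\det\cF$, and its {\bf normal sheaf} is $\cN=(T_X/\cF)^{**}$. The Lie bracket induces the {\bf Bott connection} $\nabla$ on $\cN$ along $\cF$, over the big open subset where $\cF$ is a subbundle.

If $\cN'\subset\cN$ is saturated, then $\nabla$ induces, on a big open subset, an $\cO_X$-linear map
\[
\sigma_{\cN'}\colon\cN'\to(\cN/\cN')\otimes\cF^*.
\]
The foliation is irreducible if and only if $\sigma_{\cN'}\neq0$ for every saturated subsheaf $0\ne\cN'\subsetneq\cN$.

If $\cF$ has rank one, then it is a line bundle, and dualising its inclusion in $T_X$ gives an exact sequence
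\begin{equation}\label{e_seq}
0\to\cN^*\to\Omega^1_X\to\mathcal I\otimes\cO_X(K_\cF)\to0.
\end{equation}
The ideal $\mathcal I$ defines the {\bf singular scheme}, which has codimension at least two. The foliation is {\bf smooth} if this scheme is empty.

\subsection{Discriminants}

For a torsion free sheaf $\cG$ of rank $r$, let
\[
\Delta(\cG)=2r\,c_2(\cG)-(r-1)c_1(\cG)^2.
\]
Slopes are taken with respect to an ample $\bb Q$-divisor $P$, so $\mu(\cG)=c_1(\cG)\cdot P^{n-1}/r$. We use the following facts, for which we refer to \cite[Chapters 3 and 7]{HL10}.

\begin{enumerate}
\item If $\cG$ is semistable, then $\Delta(\cG)\cdot P^{n-2}\ge0$.
\item The maximal slope of a tensor product, taken modulo torsion, is the sum of the maximal slopes.
\item If $\cG$ is filtered with torsion free quotients $\cG_i$ of rank $r_i$, and $\xi_i=c_1(\cG_i)/r_i$, then
\begin{equation}\label{e_filtr}
\Delta(\cG)=\sum_i\frac r{r_i}\Delta(\cG_i)-\sum_{i<j}r_ir_j(\xi_i-\xi_j)^2.
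\end{equation}
\end{enumerate}

\begin{lemma}\label{l_disc}
Let $\cF$ be a foliation by curves on $X$.

Then $c_1(\cN)=K_\cF-K_X$ and
\[
\Delta(\cN)=2(n-1)c_2(X)-(n-2)K_X^2-2K_X\cdot K_\cF+nK_\cF^2-2(n-1)Z_\cF.
\]
In particular, \eqref{e_main} is equivalent to
\begin{equation}\label{e_disc}
\Delta(\cN)\cdot K_\cF^{n-2}\ge-\frac{q^2(q^2-1)}{12}K_\cF^n,\qquad q=n-1.
\end{equation}
\end{lemma}
\begin{proof}
A reflexive sheaf is locally free in codimension two, so $c_2(\cN)=c_2(\cN^*)$. Since $c_1(\mathcal I)=0$ and $c_2(\mathcal I)=Z_\cF$, the sequence \eqref{e_seq} gives $c_1(\cN)=K_\cF-K_X$ and
\begin{equation}\label{e_c2}
c_2(\cN)=c_2(X)+(K_\cF-K_X)\cdot K_\cF-Z_\cF.
\end{equation}
Substituting in the definition of $\Delta$ gives the result.
\end{proof}

\subsection{Contact structures}

A {\bf contact structure} on a threefold is a subbundle $\cD=\ker\theta\subset T_X$, where $\theta$ is a one-form with values in a line bundle $M$ such that $\theta\wedge d\theta\in H^0(X,K_X+2M)$ vanishes nowhere. A foliation by curves contained in $\cD$ is called {\bf Legendrian}.

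For a smooth surface $S$, we denote by $\pi\colon\bb P(T_S)\to S$ the bundle of tangent lines and by $\cO(-1)\subset\pi^*T_S$ the tautological subbundle. The standard contact structure is the preimage $\cD$ of $\cO(-1)$ under $d\pi$. It sits in an exact sequence
\begin{equation}\label{e_contact}
0\to V\to\cD\to\cO(-1)\to0,\qquad V=\ker d\pi=\cO(2)\otimes\pi^*\cO_S(-K_S).
\end{equation}

\begin{theorem}[{\cite{Ye94}, see also \cite{KPSW00,Dem02}}]\label{t_contact}
A smooth projective contact threefold is either $\bb P^3$, or it is isomorphic to $\bb P(T_S)$ with its standard contact structure, for a smooth projective surface $S$.
\end{theorem}

\begin{theorem}[\cite{Dem02}]\label{t_demailly}
Let $M$ be a line bundle on $X$ and let $0\ne\theta\in H^0(X,\Omega^1_X\otimes M)$. Assume that $-M$ is pseudo-effective.

Then $\ker\theta$ is closed under Lie bracket.
\end{theorem}

\begin{example}\label{ex_ball}
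\normalfont
Let $S=\Gamma\backslash\bb B^2$, where $\Gamma\subset\mathrm{PU}(2,1)$ is a torsion free cocompact lattice. The complex geodesics of $\bb B^2\subset\bb P^2$ are its intersections with lines. Their tangent lifts are the leaves of a smooth foliation $\cF_0$ on $\bb P(T_S)$, the {\bf foliation by complex geodesics}. It splits \eqref{e_contact}. Hence it is Legendrian, and $K_{\cF_0}=\cO(1)$ is ample because the ball has negative bisectional curvature.

This foliation is irreducible. Indeed, the space of leaves on $\bb P(T_{\bb B^2})$ is the complement of a closed ball in the dual plane. A co-rank one foliation containing $\cF_0$ would induce a $\Gamma$-invariant foliation on this complement. By the Hartogs--Levi theorem it would extend to an algebraic foliation on the dual plane. Since $\Gamma$ is Zariski dense in $\mathrm{PGL}_3(\bb C)$, that foliation would be invariant under $\mathrm{PGL}_3(\bb C)$, which is absurd.
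\end{example}

\subsection{Twisted vector fields}

The next lemma belongs to the circle of Kobayashi--Ochiai type results for foliations (cf.\ \cite{Hor14}). We give a direct proof.

\begin{lemma}\label{l_wronskian}
Let $A$ and $H$ be line bundles on $X$ such that $H$ is ample and $H^0(X,T_X\otimes A)\ne0$.

Then $A+2H$ is pseudo-effective.
\end{lemma}
\begin{proof}
Let $w$ be a non-zero section. Let $\Lambda$ be the germ of an integral curve of $w$ at a point where $w$ does not vanish, and let $Y$ be its Zariski closure. By Serre vanishing and Riemann--Roch, there is a constant $C$ such that, for $m\gg0$, the image of $H^0(X,mH)\to H^0(Y,mH)$ has dimension at least $R:=m-C$. Choose sections $s_1,\dots,s_R$ which are linearly independent on $Y$, and hence on $\Lambda$.

In local trivialisations of $A$ and $H$, consider the Wronskian
\[
\det\big(w^{j}(s_i)\big)_{1\le i\le R,\ 0\le j<R}.
\]
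These functions glue to a section of $RmH+\frac{R(R-1)}2A$. This section does not vanish identically on $\Lambda$, because linearly independent holomorphic functions of one variable have non-zero Wronskian. Thus $A+\frac{2m}{R-1}H$ is $\bb Q$-effective, and we let $m\to\infty$.
\end{proof}

\section{The inequality}

The basic estimate holds in any rank.

\begin{proposition}\label{p_bound}
Let $\cF$ be a non-zero irreducible foliation of co-rank $q\ge2$ on $X$. Let $P$ be an ample $\bb Q$-divisor and let $e=\max\{0,\mu_{\max}(\cF^*)\}$.

Then
\[
\Delta(\cN)\cdot P^{n-2}\ge-\frac{q^2(q^2-1)}{12}\cdot\frac{e^2}{P^n}.
\]
If $e>0$ and equality holds, then the Harder--Narasimhan filtration of $\cN$ has $q$ quotients, all of rank one, and their consecutive slopes differ by $e$.
\end{proposition}
\begin{proof}
Let $0=\cN_0\subset\cN_1\subset\dots\subset\cN_s=\cN$ be the Harder--Narasimhan filtration. Let $\cG_i=\cN_i/\cN_{i-1}$ have rank $r_i$ and slope $\mu_i$. For $1\le i<s$, the map $\sigma_{\cN_i}$ is non-zero. Its source has minimal slope $\mu_i$ and its target has maximal slope at most $\mu_{i+1}+e$. Therefore
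\begin{equation}\label{e_gap}
0<\mu_i-\mu_{i+1}\le e.
\end{equation}
By the Hodge index theorem, $(\xi_i-\xi_j)^2\cdot P^{n-2}\le(\mu_i-\mu_j)^2/P^n$. Together with \eqref{e_filtr}, \eqref{e_gap} and Bogomolov's inequality, this yields
\[
\Delta(\cN)\cdot P^{n-2}\ge-\frac1{P^n}\sum_{i<j}r_ir_j(\mu_i-\mu_j)^2\ge-\frac{e^2}{P^n}\sum_{i<j}r_ir_j(j-i)^2.
\]

Let $b\colon\{1,\dots,q\}\to\{1,\dots,s\}$ be the non-decreasing map which takes the value $i$ exactly $r_i$ times. Then
\[
\sum_{i<j}r_ir_j(j-i)^2=\sum_{k<l}\big(b(l)-b(k)\big)^2\le\sum_{k<l}(l-k)^2=\frac{q^2(q^2-1)}{12},
\]
with equality only if $b$ is the identity. This proves the bound. If $e>0$ and the bound is attained, then $b$ is the identity and the upper bound in \eqref{e_gap} is attained for every $i$.
\end{proof}

\begin{theorem}\label{t_ineq}
Let $\cF$ be an irreducible foliation by curves on $X$, with $n\ge3$ and $K_\cF$ nef.

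Then \eqref{e_main} holds.
\end{theorem}
\begin{proof}
Let $A$ be ample and let $P=K_\cF+\epsilon A$, where $\epsilon>0$ is rational. Then $e=K_\cF\cdot P^{n-1}$ satisfies $0\le e\le P^n$, so $e^2/P^n\le e$. We apply Proposition \ref{p_bound} and let $\epsilon\to0$. This gives \eqref{e_disc}, and we conclude by Lemma \ref{l_disc}.
\end{proof}

\section{The equality case}

\subsection{Set up}

Throughout this section, $\cF$ is an irreducible foliation by curves on $X$, with $n\ge3$, and $H=K_\cF$ is ample. We put $q=n-1$ and take slopes with respect to $H$.

\begin{lemma}\label{l_flag}
Assume that equality holds in \eqref{e_main}.

Then there are line bundles $Q_1,\dots,Q_q$ on $X$, a big open subset $U$, and subbundles
\[
\cF|_U=T_0\subset T_1\subset\dots\subset T_q=T_U
\]
such that
\begin{enumerate}
\item $T_i/T_{i-1}\cong Q_i|_U$ for $1\le i\le q$, and
\item for $1\le i<q$, we have $[T_0,T_i]\subset T_{i+1}$, and the bracket induces an isomorphism $\cF\otimes Q_i\to Q_{i+1}$.
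\end{enumerate}
In particular, $Q_i=Q_1-(i-1)H$.
\end{lemma}
\begin{proof}
By Lemma \ref{l_disc}, equality holds in Proposition \ref{p_bound} with $P=H$ and $e=H^n$. So, in the notation of its proof, the $\cG_i$ have rank one and $\mu_i-\mu_{i+1}=H^n$. Let $Q_i=\cG_i^{**}$. Let $U$ be the locus where $\cF$ is a subbundle and all the $\cG_i$ are locally free, and let $T_i$ be the preimage of $\cN_i$ in $T_U$.

For $i\le q-2$, the sheaf $(\cN/\cN_{i+1})\otimes H$ has maximal slope $\mu_{i+1}<\mu_i$, so it receives no non-zero map from $\cN_i$. Hence $[T_0,T_i]\subset T_{i+1}$; for $i=q-1$ this inclusion is trivial.

It follows that $\sigma_{\cN_i}$ vanishes on $\cN_{i-1}$ and takes values in $\cG_{i+1}\otimes H$. Thus it induces a non-zero map $Q_i\to Q_{i+1}\otimes H$ on $U$, which extends to $X$. The two line bundles have the same slope, so the divisor of zeros of this map has degree zero and is empty.
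\end{proof}

\subsection{Dimension at least four}

\begin{proposition}\label{p_strict}
If $n\ge4$, then the inequality \eqref{e_main} is strict.
\end{proposition}
\begin{proof}
Suppose otherwise and apply Lemma \ref{l_flag}. We have $q\ge3$.

The projection $T_U\to Q_q$ extends to a section $\theta$ of $\Omega_X^1\otimes Q_q$. Its kernel on $U$ is $T_{q-1}$, which is not closed under bracket. By Theorem \ref{t_demailly}, $-Q_q$ is not pseudo-effective. So there is a class of curves $\gamma$ which is non-negative on all pseudo-effective divisors and satisfies $Q_q\cdot\gamma>0$. Since $H\cdot\gamma\ge0$, we get
\begin{equation}\label{e_positive}
Q_1\cdot\gamma\ge Q_2\cdot\gamma\ge\dots\ge Q_q\cdot\gamma>0.
\end{equation}

Locally, $T_1$ is generated by a generator of $T_0$ and one more vector field. Therefore $[T_1,T_1]\subset T_2$, and the bracket defines an $\cO_U$-linear map
\[
\beta\colon T_1\otimes Q_2\to T_U/T_2.
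\]
By Lemma \ref{l_flag}, it maps $T_0\otimes Q_2$ isomorphically onto $T_3/T_2=Q_3$. Hence $\beta$ induces a map
\[
\bar\beta\colon Q_1\otimes Q_2\to T_U/T_3.
\]

We claim that $\bar\beta=0$. If not, let $j\ge4$ be minimal such that the image of $\bar\beta$ lies in $T_j/T_3$. We obtain a non-zero map $Q_1\otimes Q_2\to Q_j$ on $U$, so $Q_j-Q_1-Q_2$ is effective on $X$. But its degree on $\gamma$ is negative by \eqref{e_positive}. This proves the claim.

Thus $\beta$ is a surjection onto $Q_3$ which restricts to an isomorphism on $T_0\otimes Q_2$. Its kernel is $W\otimes Q_2$, where $W\subset T_1$ is a line subbundle complementary to $T_0$. In particular $W\cong Q_1|_U$, and the inclusion $W\subset T_U$ extends to a non-zero section of $T_X\otimes Q_1^{-1}$. By Lemma \ref{l_wronskian}, the line bundle $-Q_1+2H=-Q_3$ is pseudo-effective. This contradicts \eqref{e_positive}.
\end{proof}

\subsection{Dimension three}

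\begin{theorem}\label{t_equality}
Set up as above.

Then equality holds in \eqref{e_main} if and only if $n=3$ and $\cF$ is Legendrian for a contact structure on $X$.
\end{theorem}
\begin{proof}
Assume that equality holds. By Proposition \ref{p_strict}, $n=3$. Let $\theta\in H^0(X,\Omega^1_X\otimes Q_2)$ extend the projection $T_U\to Q_2$ of Lemma \ref{l_flag}. The bracket $\det T_1=\cF\otimes Q_1\to Q_2$ is an isomorphism, so $\theta\wedge d\theta$ has no zeros on $U$. It is a section of a line bundle and $U$ is big, so it has no zeros on $X$. Hence $\ker\theta$ is a contact structure containing $\cF$.

Conversely, let $\cF$ be contained in the kernel of a contact form with values in $M$. Then $K_X=-2M$, so $c_1(\cN)=H+2M$. The surjection $T_X\to M$ factors through $\cN$. The kernel of $\cN\to M$ is reflexive of rank one, hence a line bundle, and its class is $H+M$. By \eqref{e_filtr}, $\Delta(\cN)=-H^2$. This is equality in \eqref{e_disc}.
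\end{proof}

\section{Uniformisation}

\subsection{Smooth Legendrian foliations}

\begin{proposition}\label{p_legendrian}
Let $S$ be a smooth projective surface and let $\cF$ be a smooth Legendrian foliation on $X=\bb P(T_S)$ such that $H=K_\cF$ is ample.

Then $S$ is a ball quotient and $\cF$ splits the sequence \eqref{e_contact}.
\end{proposition}
\begin{proof}
Let $h=c_1(\cO(1))$, let $\xi=h-\frac12\pi^*K_S$, and let $f$ be the class of a fibre of $\pi$. Then $c_1(V)=2\xi$ and $\xi\cdot f=1$. The relation $h^2-h\cdot\pi^*K_S+\pi^*c_2(S)=0$ becomes
\[
\xi^2=\delta f,\qquad\text{where}\quad\delta=\tfrac14\big(K_S^2-4c_2(S)\big).
\]
Write $H\equiv a\xi+\pi^*B$, where $a=H\cdot f$ is a positive integer and $B$ is a $\bb Q$-divisor on $S$.

Since $\cF$ is smooth, $\cD\otimes H$ has a nowhere vanishing section. So \eqref{e_contact} gives
\[
0=c_2(\cD\otimes H)=\big((a+2)\xi+\pi^*B\big)\cdot\big((a-1)\xi+\pi^*(B-\tfrac12K_S)\big).
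\]
As $H^4(X,\bb Q)=\xi\cdot\pi^*H^2(S,\bb Q)\oplus\bb Qf$, this is equivalent to
\begin{equation}\label{e_B}
B\equiv\frac{a+2}{2(2a+1)}K_S,\qquad(a-1)\Big(\delta-\frac{K_S^2}{4(2a+1)^2}\Big)=0.
\end{equation}

Suppose that $a\ge2$. Then $\delta=K_S^2/(4(2a+1)^2)$. Hence $H^3=a^3\delta+3aB^2$ is a positive multiple of $K_S^2$, and so $K_S^2>0$. For every curve $C\subset S$ we have $2aB\cdot C=H^2\cdot\pi^*C>0$. Therefore $K_S$ is ample. But $\delta>0$ means $K_S^2>4c_2(S)$, which contradicts the Miyaoka--Yau inequality $K_S^2\le3c_2(S)$.

Thus $a=1$, and $H\equiv h$ by \eqref{e_B}. In particular $\Omega^1_S$ and $K_S$ are ample. The map $\cF\to\cO(-1)$ is non-zero, since otherwise $\cF=V$ and $H\cdot f=-2$. It is a map between numerically equivalent line bundles, hence an isomorphism. So $\cF$ splits \eqref{e_contact}.

Finally, $K_X=-2\xi+\pi^*K_S$, so $c_1(\cN)=3\xi-\frac12\pi^*K_S$. Bott's vanishing theorem \cite{Bott70} gives
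\[
0=c_1(\cN)^3=27\delta+\tfrac94K_S^2,
\]
that is, $K_S^2=3c_2(S)$. By Yau's theorem \cite{Yau77}, $S$ is a ball quotient.
\end{proof}

The next lemma is the known uniqueness of the holomorphic projective connection on a ball quotient. We include a proof by Mok's method \cite{Mok89}.

\begin{lemma}\label{l_unique}
Let $S=\Gamma\backslash\bb B^2$ be a smooth compact ball quotient.

Then $\cF_0$ is the only splitting of \eqref{e_contact}.
\end{lemma}
\begin{proof}
Two splittings differ by a section $\varphi$ of
\[
E=V\otimes\cO(1)=\cO(3)\otimes\pi^*\cO_S(-K_S).
\]
We equip $E$ with the metric induced by the Bergman metric, and put $u=|\varphi|^2$.

Let $C\subset\bb B^2$ be a complex geodesic. We have a holomorphic orthogonal splitting $T_{\bb B^2}|_C=T_C\oplus N_C$, and the curvature of $T_C$ is twice that of $N_C$. The subbundle $N_C$ defines a holomorphic lift $C'\subset\bb P(T_{\bb B^2})$ of $C$. Along it,
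\[
E|_{C'}=N_C^{-3}\otimes T_C\otimes N_C
\]
is flat. So $u|_{C'}$ is locally the squared modulus of a holomorphic function. It is therefore subharmonic, and it is harmonic only if it is constant.

Let $G=\mathrm{PU}(2,1)$. The curves $C'$ are the images of the orbits of a subgroup $G'$, locally isomorphic to $\mathrm{SU}(1,1)$, acting on $G$ by right translation. Pull $u$ back to the compact manifold $\Gamma\backslash G$. Its Laplacian along these curves is given by the Casimir operator of $G'$, so it has integral zero against Haar measure. Hence $u$ is harmonic along every $C'$, and so it is $G'$-invariant. By Moore's ergodicity theorem \cite{Moo66}, $u$ is constant.

Since $E$ has degree three on the fibres of $\pi$, the section $\varphi$ vanishes somewhere. Thus $\varphi=0$.
\end{proof}

\begin{theorem}\label{t_ball}
Let $\cF$ be an irreducible foliation by curves on a smooth projective threefold $X$, with $K_\cF$ ample.

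Then \eqref{e_three} holds, with equality if and only if $(X,\cF)$ is one of the foliations of Example \ref{ex_ball}.
\end{theorem}
\begin{proof}
Since $\lambda_3=4$, Theorem \ref{t_ineq} says that the left hand side of \eqref{e_three} is at least $4Z_\cF\cdot K_\cF\ge0$. The foliations of Example \ref{ex_ball} are smooth, irreducible and Legendrian, so they give equality by Theorem \ref{t_equality}.

Conversely, assume that equality holds in \eqref{e_three}. Then $Z_\cF=0$ and equality holds in \eqref{e_main}. By Theorem \ref{t_equality}, $\cF$ is contained in a contact structure $\cD$. The singular scheme of $\cF$ is the zero scheme of a section of the rank two bundle $\cD\otimes K_\cF$, so each of its components has dimension at least one. As $Z_\cF=0$, it is empty.

The bundle $T_{\bb P^3}(k)$ has non-zero third Chern class for $k>0$, so $X\ne\bb P^3$. By Theorem \ref{t_contact}, $X=\bb P(T_S)$ with its standard contact structure. The result follows from Proposition \ref{p_legendrian} and Lemma \ref{l_unique}.
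\end{proof}

\subsection{Proof of the corollaries}\label{s_applications}

\begin{proof}[Proof of Corollary \ref{C_smooth}]
Let $H=K_\cF$ and $L=H-K_X$. Bott's theorem gives $L\cdot c_2(\cN)=0$. By \eqref{e_c2}, this reads $L\cdot c_2(X)=-H\cdot L^2$. Since $K_X\cdot c_2(X)=-24\chi(\cO_X)$, we get
\[
H\cdot c_2(X)=-24\chi(\cO_X)-H^3+2K_X\cdot H^2-K_X^2\cdot H.
\]
So the left hand side of \eqref{e_three} equals
\[
6K_X\cdot H^2-5K_X^2\cdot H-96\chi(\cO_X).
\]
We conclude by Theorems \ref{t_ineq} and \ref{t_ball}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C_P3}]
We have $K_\cF=\cO(d-1)$, $K_X=\cO(-4)$ and $\deg c_2(X)=6$. Dividing \eqref{e_main} by $4(d-1)$ gives
\[
\deg Z_\cF\le2+2(d-1)+(d-1)^2=d^2+1.
\]
The equality case follows from Theorem \ref{t_equality}.
\end{proof}

\end{document}
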